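\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dn}{dn}
\begin{document}

\title{Conducting and insulating conformations of a thin elastic tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which static conformations of a thin elastic tube can carry a current. For a Kirchhoff rod with any Poisson ratio, any nonzero intrinsic twist and any ratio of bending rigidities outside an explicit discrete set, we construct an uncountable family of exact equilibria, which we call {\it conformon chains}. A chain consists of widely separated bends whose spacings follow an arbitrary sequence of finitely many symbols. We prove that an electron on a semi-infinite chain has extended states, and that the conductance survives at infinite length, {\it if and only if} this sequence is eventually periodic. The result covers every sequence and the whole energy axis. A homogeneous, defect-free tube can thus be an insulator because of its shape alone. We also correct the wave function proposed earlier for the periodic conformon lattice.
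\end{abstract}
\maketitle

\section{Introduction}

An electron confined to a thin tube feels a potential that is fixed by the way the tube bends and twists \cite{daco,krej}. Nanowires and biopolymers are elastic, so their shapes are not arbitrary. In the simplest description they are the equilibria of a Kirchhoff rod. It is then natural to ask which of these equilibria conduct.

Balakrishnan and Dandoloff \cite{bd} took up this question for a tube with a non-circular cross-section and an intrinsic twist. In addition to a single localized bend, the {\it conformon} \cite{jpha}, they obtained periodic {\it conformon lattices}, and argued that an electron is delocalized on them. Later work has dealt with localized states on elastic strips and ribbons \cite{kort,bds}.

Periodic shapes are, however, only a small part of what the model allows. Non-circular rods have spatially chaotic equilibria \cite{mh,vdh}, and to our knowledge their electronic spectrum has not been determined. Aperiodicity alone does not decide the matter, because smooth aperiodic potentials can have extended states \cite{dy}. Two kinds of general results come close. If a potential is assembled from finitely many values or pieces, extended states force it to be eventually periodic \cite{kot89,rem11,kls}. This does not apply to a rod, whose potential is analytic and never repeats a piece unless it is periodic. For discrete operators generated by chaotic maps, Avila, Damanik and Zhang \cite{adz} have proved positivity of the Lyapunov exponent and localization. Their theorems concern typical members of ensembles with a local product structure, and do not cover a prescribed pattern such as the Fibonacci sequence.

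The present paper goes beyond these works in three steps. Firstly, we solve the Kirchhoff equations linearized about the conformon in closed form. Secondly, we use this solution to show that conformons can be joined into exact equilibria, with spacings that follow any given sequence of symbols. Neither the asymmetry of the cross-section nor the twist needs to be small. Finally, we prove our main result, which is stated precisely in Sec.~\ref{transport}: such a chain conducts if and only if its sequence is eventually periodic. Periodicity, found to be sufficient in Ref.~\cite{bd} for a one-parameter family, thus becomes a necessary and sufficient condition on a family that contains periodic, quasiperiodic and random shapes.

\section{The Kirchhoff model and the conformon}

Let $({\bf d}_1,{\bf d}_2,{\bf d}_3)$ be the material frame of the tube, with ${\bf d}_3$ tangent to the axis and ${\bf d}_i'={\bf k}\times{\bf d}_i$. A prime denotes the derivative with respect to the arc length $s$. The curvature is $k=(k_1^2+k_2^2)^{1/2}$ and the twist is $k_3$. In equilibrium, the material components of the force ${\bf g}$ and the torque ${\bf m}$ obey \cite{bd}
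\begin{equation}
{\bf g}'+{\bf k}\times{\bf g}=0,\qquad
{\bf m}'+{\bf k}\times{\bf m}+(0,0,1)\times{\bf g}=0,\qquad
{\bf m}=\big(k_1,\;ak_2,\;b(k_3-k_3^0)\big).
\label{kir}
\end{equation}
Here $k_3^0$ is the intrinsic twist, $0<a\le1$ is the ratio of the bending rigidities, and $b=2a/[(1+\sigma)(1+a)]$, where $\sigma>-1$ is the Poisson ratio. These are also the equations of a heavy gyrostat. They conserve $|{\bf g}|$, ${\bf m}\cdot{\bf g}$ and
\begin{equation}
{\cal H}=\tfrac12(k_1^2+ak_2^2+bk_3^2)+g_3 .
\end{equation}
For fixed $|{\bf g}|\neq0$ and ${\bf m}\cdot{\bf g}$, they form an analytic Hamiltonian system with two degrees of freedom and Hamiltonian ${\cal H}$.

The solutions of Case (ii) of Ref.~\cite{bd}, which are of the Bobylev--Steklov type \cite{gn}, are
\begin{equation}
{\bf k}=(k,0,\tau_0),\qquad {\bf g}=(\tau_0k,\;k',\;C-\tfrac12k^2),\qquad
k''+\tfrac12k^3=(C-\tau_0^2)k .
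\label{fam}
\end{equation}
The constant $C$ is the tension of the straight tube. The torsion is $\tau_0=bk_3^0/(b-2)$, so that $m_3=2\tau_0$.

We assume from now on that
\begin{equation}
k_3^0\neq0,\qquad
\lambda\equiv\frac{2(1-a)(2-b)}{ab}=\frac{2(1-a)[1+\sigma(1+a)]}{a^2}\neq n(n+1),\quad n=0,1,2,\dots
\label{hyp}
\end{equation}
In particular $a<1$ and $b\ne2$. We take any tension in the range
\begin{equation}
\tau_0^2<C<(2-a)\tau_0^2,
\label{tension}
\end{equation}
and choose the unit of length so that $C-\tau_0^2=1$. The conformon is then $k=2\sech s$. At both ends it approaches the straight twisted state $O$, in which $k=0$. We fix $|{\bf g}|$ and ${\bf m}\cdot{\bf g}$ at their values in $O$.

\section{Role of the twist and the cross-section}
\label{lin}

Departures from the family (\ref{fam}) are measured by $X=k_2$, $Y=g_1-\tau_0k_1$ and $Z=k_3-\tau_0$. Linearizing Eq.~(\ref{kir}) about the conformon gives the closed system
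\begin{equation}
aX'=(b-1)kZ-Y,\qquad Y'=k'Z+(a\omega^2+\tfrac12k^2)X,\qquad bZ'=(1-a)kX,
\label{nve}
\end{equation}
where $a\omega^2=(2-a)\tau_0^2-C$. By Eq.~(\ref{tension}) we may take $\omega>0$. This is where the intrinsic twist is needed.

Near $O$ we can use $(k_1,g_2,X,Y)$ as coordinates. The equations linearized at $O$ are
\begin{equation}
k_1'=g_2-(2-a)\tau_0X,\qquad g_2'=k_1-\tau_0Y,\qquad aX'=-Y,\qquad Y'=a\omega^2X .
\label{linO}
\end{equation}
The eigenvalues are $\pm1$ and $\pm i\omega$, so $O$ is a saddle-center. Thus a nearly straight tube supports a ripple of wave number $\omega$, in which $X$ oscillates with nonzero amplitude.

We now find what a conformon does to this ripple. Eliminating $Y$ from Eq.~(\ref{nve}), we get
\begin{equation}
aX''=-a\omega^2X+\Big[\frac{(b-1)(1-a)}{b}-\frac12\Big]k^2X+(b-2)k'Z .
\label{X2}
\end{equation}
The last of Eqs.~(\ref{nve}) is satisfied by
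\begin{equation}
Z=k\chi,\qquad X=\frac{b}{1-a}\,(\chi'-\chi\tanh s)
\label{sub}
\end{equation}
for any function $\chi$. Let $\chi$ solve
\begin{equation}
\chi''+(\omega^2+\lambda\sech^2s)\chi=0 .
\label{pt}
\end{equation}
Differentiating $X$ twice then gives
\[
X''=-\Big[\omega^2+\frac{\lambda+2}{4}k^2\Big]X-\frac{\lambda b}{2(1-a)}\,k'Z .
\]
With $\lambda$ as in Eq.~(\ref{hyp}), this coincides term by term with Eq.~(\ref{X2}).

The first variation of ${\bf m}\cdot{\bf g}-2\tau_0{\cal H}$ is
\[
Q=kY+ak'X+b(C-\tfrac12k^2-2\tau_0^2)Z,
\]
which is a constant of Eq.~(\ref{nve}). The solutions (\ref{sub}) are bounded and have $Z\to0$ at infinity, so they have $Q=0$. They form a two-dimensional space, and hence are {\it all} the solutions with $Q=0$.

Equation (\ref{pt}) is the P\"oschl--Teller equation. Its reflection amplitude $r$ satisfies \cite{ll}
\begin{equation}
|r|^2=\frac{\cos^2(\frac\pi2\sqrt{1+4\lambda})}{\sinh^2\pi\omega+\cos^2(\frac\pi2\sqrt{1+4\lambda})},
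\label{refl}
\end{equation}
and is nonzero by Eq.~(\ref{hyp}). A real solution behaves like ${\rm Re}(A_\pm e^{i\omega s})$ as $s\to\pm\infty$, where $A_+=\mu_1A_-+\mu_2\bar A_-$, $|\mu_1|^2-|\mu_2|^2=1$ and $|\mu_2/\mu_1|=|r|$. As the phase of $A_-$ varies, $|A_+/A_-|$ therefore runs from $|\mu_1|-|\mu_2|<1$ to $|\mu_1|+|\mu_2|>1$. By Eq.~(\ref{sub}), the amplitudes of $X$ at the two ends have the same ratio. Thus {\it a conformon amplifies the ripple for some phases and attenuates it for others}.

\section{Conformations with arbitrary spacings}
\label{chains}

Scattering of this kind along a saddle-center loop is a known source of chaos \cite{lerm}. We need quantitative control of the resulting solutions, and so we construct them directly, in the spirit of the anti-integrable limit \cite{aubr}.

By the theorem of Moser and R\"ussmann \cite{mose}, there are analytic coordinates $(x,y,\zeta)\in\mathbb R^2\times\mathbb C$ near $O$ in which ${\cal H}=h(J,I)$, with $J=xy$ and $I=|\zeta|^2$, and
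\begin{equation}
x'=\Lambda x,\qquad y'=-\Lambda y,\qquad \zeta'=i\Omega\zeta .
\label{nf}
\end{equation}
Here $\Lambda$ and $\Omega$ are analytic functions of the local constants of motion $J$ and $I$. At the origin $\Lambda=1$, $\Omega=\omega$, and both first derivatives of $h$ are nonzero. We choose the signs so that the conformon leaves $O$ along the positive $x$ axis and returns along the positive $y$ axis.

Fix a small $d>0$, and consider the level ${\cal H}=h(0,\varepsilon^2)$ with $\varepsilon$ small. On this level $I=\varepsilon^2+O(J)$ and $J$ determine each other analytically. Hence $\zeta$ is a coordinate on each of the sections $x=d$ and $y=d$. We call the part of a solution that follows the conformon from $x=d$ to $y=d$ a {\it bend}. The part that leads from $y=d$ back to $x=d$ near $O$ is a {\it passage}.

A bend defines an analytic map $\zeta\mapsto S\zeta+O(|\zeta|^2+\varepsilon^2)$, where $S$ is real-linear. To find $|S\zeta|$, consider a first variation of the conformon at fixed ${\cal H}$. It has $Q=0$. By Eq.~(\ref{nf}), $\delta x$ and $\delta y$ tend to zero at both ends, while $\delta\zeta$ rotates uniformly. Hence $X={\rm Re}(c_0\,\delta\zeta)+o(1)$ at both ends, with the same constant $c_0$, which is nonzero by Eq.~(\ref{linO}). It follows that $|S\zeta|/|\zeta|$ is the amplitude ratio found in Sec.~\ref{lin}.

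So $|Se^{i\Theta}|^2$, which is a constant plus a sinusoid in $2\Theta$, takes values on both sides of $1$. It therefore crosses $1$ with nonzero slope at some $\Theta_0$. We write $Se^{i\Theta_0}=e^{i\Phi_0}$. After $\zeta$ is scaled by $\varepsilon$, the bend map is analytic in $\varepsilon$ and equals $S$ at $\varepsilon=0$. By the implicit function theorem, for all $\rho,\rho_+$ near $1$ and all small $\varepsilon$ there is a bend that takes
\begin{equation}
\zeta=\varepsilon\rho\,e^{i\Theta(\rho,\rho_+)}\qquad\hbox{to}\qquad\zeta=\varepsilon\rho_+e^{i\Phi(\rho,\rho_+)} .
\label{bend}
\end{equation}
The phases $\Theta,\Phi$ and the length of the bend are analytic in $(\rho,\rho_+,\varepsilon)$. At $(1,1,0)$ they equal $\Theta_0$, $\Phi_0$ and a constant $\ell_*$.

Now fix an integer $M\ge1$, let $N$ be a large integer, and put
\begin{equation}
\varepsilon=N^{-2},\qquad L=\ell_*+(2\pi N+\Theta_0-\Phi_0)/\omega,\qquad \theta=e^{-0.9L}.
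\end{equation}
Let $w=(w_j)_{j\in\mathbb Z}$ be {\it any} sequence with $w_j\in\{0,\dots,M\}$. In what follows, $o(1)$ refers to $N\to\infty$, $c$ denotes positive constants independent of $N$, and all estimates are uniform in $w$ and $j$.

A passage of length $t=L+O(1)$ must satisfy $J=d^2e^{-\Lambda t}$. For $|J|\le\varepsilon^2$ we have $\Lambda t=t+O(N^{-3})$, and the right side is a contraction in $J$. This determines $J(t)>0$, and both $J$ and $dJ/dt$ are $O(e^{-L})$. The scaled ripple amplitude $\rho(t)=\sqrt I/\varepsilon$ then obeys
\begin{equation}
|\rho-1|+|d\rho/dt|=O(N^4e^{-L})=o(\theta).
\label{rho}
\end{equation}
The phase gained in the passage is $\Omega(t)t=\omega t+o(1)$, and its derivative is $\omega+o(1)$.

Let the passage that follows bend $j$ have length $t_j$, and put $\rho_j=\rho(t_j)$. The bends (\ref{bend}) and the passages join into a solution of Eq.~(\ref{kir}) if
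\begin{equation}
\Omega(t_j)\,t_j=2\pi(N+w_j)+\Theta(\rho_j,\rho_{j+1})-\Phi(\rho_{j-1},\rho_j)\qquad\hbox{for all }j .
\label{match}
\end{equation}
Inverting the left side turns this into a fixed point problem on the set of sequences with $|t_j+\ell_*-L-2\pi w_j/\omega|\le1$. By Eq.~(\ref{rho}), for large $N$ the map sends this set into itself and contracts the supremum norm by a factor at most $\theta$. It therefore has a unique fixed point. We call the resulting exact equilibrium the {\it conformon chain} $w$. By uniqueness, shifting $w$ translates ${\bf k}(s)$, and a periodic $w$ gives a periodic ${\bf k}(s)$.

Let $s_j$ be the center of bend $j$, defined as the point whose distance from the section $x=d$ is the same as for the center of the conformon. We put $s_0=0$, and write ${\bf k}_c=(2\sech s,0,\tau_0)$. Then
\begin{equation}
\ell_j\equiv s_{j+1}-s_j=L+2\pi w_j/\omega+o(1),\qquad
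{\bf k}(s_j+\xi)={\bf k}_c(\xi)+O(N^{-2})\quad\hbox{for }|\xi|\le\tfrac23L .
\label{shape}
\end{equation}
The first relation follows from Eq.~(\ref{match}). The second follows from smooth dependence on initial data within the bend, and from the explicit solution of Eq.~(\ref{nf}) outside it. The same estimate holds for ${\bf g}$, so that $g_3\ge\tau_0^2-1-o(1)>0$. The force is a fixed vector in space. The axis thus advances steadily along it, and {\it never intersects itself}.

We shall also need to compare two chains $w$ and $\tilde w$. Suppose that the pairs $(\rho,\rho_+)$ of two bends differ by $\Delta$. Then their lengths and their data on the two sections differ by $O(\Delta)$. By Eq.~(\ref{nf}), the solutions differ by $O(\Delta e^{|\xi|})$ at a distance $|\xi|\le\frac23L$ from the centers. For any two bends, Eq.~(\ref{rho}) therefore gives
\begin{equation}
|{\bf k}(s_j+\xi)-\tilde{\bf k}(\tilde s_i+\xi)|\le c\,\theta e^{|\xi|}.
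\label{any}
\end{equation}
If $w_j=\tilde w_j$, then Eq.~(\ref{match}) gives $|t_j-\tilde t_j|\le\theta\max_{|i-j|\le1}|t_i-\tilde t_i|$. Iterating this inequality shows that termwise convergence of sequences implies locally uniform convergence of ${\bf k}(s)$.

Suppose, in particular, that $w_j=\tilde w_j$ for all $j\ge0$. Then $|t_j-\tilde t_j|\le c\theta^{j+1}$ for $j\ge-1$. For bend $j\ge0$, both $\Delta$ and $|\ell_j-\tilde\ell_j|$ are consequently at most $c\theta^{j+1}$. We translate the second chain so that $s_j-\tilde s_j\to0$ as $j\to\infty$, and obtain
\begin{equation}
|s_j-\tilde s_j|\le c\,\theta^{j+1},\qquad
|{\bf k}-\tilde{\bf k}|(s_j+\xi)\le c\,\theta^{j+1}e^{|\xi|}\qquad(j\ge0,\ |\xi|\le\tfrac23L).
\label{asym}
\end{equation}

\section{Quantum states in the tube}
\label{states}

In the thin tube limit, and in units where $\hbar^2/2m_e=1$, the electron obeys \cite{daco,krej}
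\begin{equation}
H\psi\equiv-\psi''+V\psi=E\psi,\qquad V=-\tfrac14k^2+\gamma(k_3^2-\tau_0^2).
\label{se}
\end{equation}
The constant $\gamma$ depends on the cross-section, and our results hold for any value of it. We have shifted the energy so that $V=0$ in the state $O$. The estimates (\ref{shape})--(\ref{asym}) carry over from ${\bf k}$ to $V$. We write $W(\psi,\tilde\psi)=\psi\tilde\psi'-\psi'\tilde\psi$. For solutions with the same energy in two potentials,
\begin{equation}
W'=(\tilde V-V)\psi\tilde\psi .
\label{wr}
\end{equation}

Consider first the conformon lattice $k=2\beta\dn(\beta s,\kappa)$, with $\beta^2=1/(2-\kappa^2)$. In Ref.~\cite{bd}, $\psi=k$ was proposed as an exact state. However, Eq.~(\ref{fam}) gives $Hk=-k+k^3/4$, so this is true only for the helix. (The arc length was rescaled there by $\sqrt2$ in the Schr\"odinger equation, but not in the equation for $k$.) Since $V=-\beta^2\dn^2(\beta s,\kappa)$, Eq.~(\ref{se}) is in fact the Lam\'e equation with $\nu(\nu+1)=1$, that is, with index
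\begin{equation}
\nu=(\sqrt5-1)/2=0.618\ldots
\end{equation}
The states are Bloch waves, so the conclusion of Ref.~\cite{bd} that the electron is delocalized stands. Since $\nu$ is not an integer, all the band gaps are open for $0<\kappa<1$ \cite{mw}.

A single conformon gives the well $V=-\sech^2s$. Its only bound state is $\sech^\nu s$, with $E=-\nu^2$. At every energy $E=p^2>0$ it has a {\it nonzero} reflection amplitude $r(p)$, as we see by putting $\lambda=1$ and $\omega=p$ in Eq.~(\ref{refl}).

We next show that on a chain the bound state spreads into a narrow band, described by an exact tight-binding equation. Put $E=-q^2$, with $\frac15\le{\rm Re}\,q\le2$ and $|{\rm Im}\,q|\le1$. Let $f$ be the solution in the single well that behaves like $e^{-qs}$ as $s\to\infty$. There is no odd bound state, so $f(0)\neq0$. The function $D(q)=-2f'(0)/f(0)$ vanishes only at $q=\nu$, where its derivative is $\dot D=4\nu\int_0^\infty\sech^{2\nu}s\,ds>0$.

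On $[s_j,s_{j+1}]$, put $\xi=s-s_j$, and let $v$ be the solution with $v=0$ and $v'=1$ at $\xi=0$. The function $u=e^{-q\xi}v$ satisfies
\[
u(\xi)=\frac{1-e^{-2q\xi}}{2q}+\int_0^\xi\frac{1-e^{-2q(\xi-\xi_1)}}{2q}\,V(s_j+\xi_1)\,u(\xi_1)\,d\xi_1 .
\]
The kernel and its derivative are bounded, and $\int|V|\le3$ over the interval. By Gronwall's inequality, $u$ and $u'$ are bounded. By Eq.~(\ref{shape}), they differ by $o(1)$ from their values in the single well as long as $\xi\le\frac23L$. Hence
\[
(v,v')=\frac{f(0)}{2q}\,e^{q\xi}\,[(1,q)+o(1)]\qquad\hbox{for }\xi=L/2+O(1).
\]
The mirror image of this formula holds for the solution that vanishes at $s_{j+1}$ with slope $-1$. Evaluating the Wronskian of the two solutions at the midpoint, we find
\begin{equation}
\eta_j\equiv1/v(\ell_j)=2qf(0)^{-2}e^{-q\ell_j}[1+o(1)].
\label{eta}
\end{equation}

Let $\phi_j$ equal $1$ at $s_j$, vanish at and beyond $s_{j\pm1}$, and solve Eq.~(\ref{se}) on the two intervals in between. The preceding formulas give
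\begin{equation}
|\phi_j(s_j+\xi)|\le c\,e^{-|\xi|{\rm Re}\,q},\qquad
(\phi_j,\phi_j')(s_j\pm L/2)=f(0)^{-1}e^{-qL/2}[(1,\mp q)+o(1)].
\label{tent}
\end{equation}
Every solution has the form $\psi=\sum_j\psi_j\phi_j$, with $\psi_j=\psi(s_j)$. Its one-sided derivatives are
\begin{equation}
\psi'(s_j-0)=\phi_j'(s_j-0)\psi_j-\eta_{j-1}\psi_{j-1},\qquad
\psi'(s_j+0)=\phi_j'(s_j+0)\psi_j+\eta_j\psi_{j+1}.
\label{der}
\end{equation}
Equating them gives
\begin{equation}
\eta_j\psi_{j+1}+\eta_{j-1}\psi_{j-1}=D_j\psi_j,\qquad D_j=\phi_j'(s_j-0)-\phi_j'(s_j+0).
\label{tb}
\end{equation}

Applying Eq.~(\ref{wr}) to $\phi_j$ and $f(|\xi|)$ over a length $L/2$ on each side of $s_j$, we get $D_j=D(q)+o(1)$. By Rouch\'e's theorem, $D_j$ has just one zero $q_j=\nu+o(1)$, which must be real. By the maximum principle, $D_j/(q-q_j)=D/(q-\nu)+o(1)$.

Different bends agree with each other much more closely than this. Apply Eq.~(\ref{wr}) in the same way to the functions $\phi$ of any two bends, with their centers superposed and with $q=\nu+o(1)$. By Eq.~(\ref{tent}), the Wronskian at $\xi=\pm L/2$ is $o(|e^{-qL}|)$. By Eq.~(\ref{any}), the integral of $W'$ is $O(\theta)$, because $2\nu>1$. Since $\nu<0.9$, we obtain
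\begin{equation}
\phi_j'(s_j\pm0)-\tilde\phi_i'(\tilde s_i\pm0)=o(|e^{-qL}|).
\label{same}
\end{equation}
Let $q_*$ be the value of $q_j$ for the chain $w\equiv0$, and put $\delta=e^{-q_*L}$. Note that $\theta=o(\delta)$. Equation (\ref{same}) shows that $q_j=q_*+o(\delta)$ on every chain. For $q=q_*+\delta z$ with $z$ bounded, it follows that
\begin{equation}
D_j=\delta\,[\dot Dz+o(1)],\qquad \eta_j=\delta\,[\hat\eta(w_j)+o(1)],\qquad \hat\eta(n)=2\nu\,4^\nu e^{-2\pi\nu n/\omega}.
\label{scaled}
\end{equation}

We can now locate the spectrum. Suppose that
\begin{equation}
\inf_j|D_j|\ge4\sup_j|\eta_j| .
\label{dom}
\end{equation}
By Eq.~(\ref{tb}), $|\psi_j|\ge|\psi_{j\mp1}|$ then implies $|\psi_{j\pm1}|\ge3|\psi_j|$. Every nonzero solution thus grows exponentially in at least one direction.

For real $q$ with $|q-q_*|\ge\delta$ we have $|D_j|\ge|q-q_*|/c$. Moreover, $|\eta_j|\le c\delta$ if $|q-q_*|\le1/L$, and $|\eta_j|\le ce^{-L/5}$ in any case. Hence Eq.~(\ref{dom}) holds for $|q-q_*|>K_0\delta$, where $K_0$ is a constant. An open interval of energies with no polynomially bounded solutions contains no spectrum \cite{simo}. Since $V>-2$, the spectrum of every chain lies in
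\begin{equation}
\{-q^2:\ |q-q_*|\le K_0\delta\}\ \cup\ [-\tfrac1{16},\infty).
\label{spec}
\end{equation}

\section{Charge transport along a conformon chain}
\label{transport}

Let the segment $0\le s\le{\cal L}$ of a chain be connected to straight leads in which $V=0$, and let $T_{\cal L}(E)$ be its transmission probability. The Landauer conductance is
\begin{equation}
G({\cal L})=\frac{e^2}{\pi\hbar}\int_0^\infty T_{\cal L}(E)\Big(-\frac{dn_F}{dE}\Big)dE,
\end{equation}
where $n_F$ is the Fermi function of the leads, with any chemical potential and any positive temperature. By extended states we mean absolutely continuous spectrum. Our main result is as follows.

\medskip
{\it Assume Eqs.~(\ref{hyp}) and (\ref{tension}). There is an $N_0$, depending only on $a,\sigma,k_3^0,C,\gamma$ and $M$, such that for $N\ge N_0$ and for every sequence $w$ the following are equivalent.

(a) The sequence is eventually periodic: $w_{j+P}=w_j$ for some $P\ge1$ and all large $j$.

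(b) The operator $H$ on the half line $s>0$ has some absolutely continuous spectrum.

(c) The conductance $G({\cal L})$ does not tend to zero as ${\cal L}\to\infty$.

\noindent When they hold, $\liminf_{{\cal L}\to\infty}G({\cal L})>0$.}
\medskip

The main task is to show that (b) implies (a). For ${\rm Im}\,E>0$, let $\psi_\pm$ be the solutions that are square integrable at $\pm\infty$. Their logarithmic derivatives at any given point have finite nontangential limits at almost every real $E$. A potential is called {\it reflectionless} on a set $A$ if these two limits are complex conjugates for almost every $E\in A$. This property does not depend on the point chosen, and it forces almost all of $A$ to lie in the spectrum. We use the following theorem of Remling \cite{rem07}. If $V$ is bounded, and $A$ is the set on which the spectral measure of the half line has positive density, then every locally uniform limit of translates $V(\cdot+x_n)$, with $x_n\to\infty$, is reflectionless on $A$.

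Suppose that (b) holds, so that $A$ has positive measure, and that (a) fails. Then for each $n$ there are two equal blocks of length $n$ in the sequence, starting at positions $\ge n$, which are preceded by different symbols. For assume that this is false for some $n$. There are finitely many blocks of length $n$, so for some $P\le(M+1)^n$ the blocks at $i$ and $i+P$ agree for arbitrarily large $i$. Stepping backwards gives $w_j=w_{j+P}$ for all $j\ge n$, which is (a).

Now shift the two blocks to the origin and let $n\to\infty$ along a subsequence. We obtain two limit sequences, which we denote from here on by $w$ and $\tilde w$, such that
\begin{equation}
w_j=\tilde w_j\quad(j\ge0),\qquad w_{-1}\neq\tilde w_{-1}.
\label{pair}
\end{equation}
By the continuity shown in Sec.~\ref{chains} and by Remling's theorem, their potentials $V$ and $\tilde V$ are both reflectionless on $A$. We align them as in Eq.~(\ref{asym}). If they coincided on a half line, we would have the contradiction used in Refs.~\cite{kot89,rem11,kls}. Here they only approach each other, and a further argument is needed.

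Let $U$ be an open set of complex energies whose part $U_+$ in the upper half plane is connected. Suppose that $\int^\infty|V-\tilde V||\psi\tilde\psi|\,ds$ converges locally uniformly on $U$, for solutions with fixed initial data. By Eq.~(\ref{wr}), the limit
\begin{equation}
B(\psi,\tilde\psi)=\lim_{s\to\infty}W(\psi,\tilde\psi)
\end{equation}
exists. It is a bilinear form in the initial data, with coefficients that are analytic on $U$ and real for real $E$. (It plays the part of the stable holonomy in the theory of linear cocycles \cite{bgv,adz}.)

Normalize $\psi_\pm$ and $\tilde\psi_\pm$ to $1$ at $s=0$. On $U_+$ we have $B(\psi_+,\tilde\psi_+)=0$, since both solutions and their derivatives are square integrable. Passing to the real axis and taking the complex conjugate, we see that $B(\psi_-,\tilde\psi_-)$ has nontangential limit zero almost everywhere on $A\cap U$. By the Luzin--Privalov theorem, an analytic function with zero nontangential limits on a set of positive measure vanishes identically. So if $A\cap U$ has positive measure, then
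\begin{equation}
B(\psi_-,\tilde\psi_-)=0\qquad\hbox{throughout }U_+ .
\label{zero}
\end{equation}
This statement does not depend on the normalization. By Eq.~(\ref{spec}), two cases arise. In each we shall find an energy at which Eq.~(\ref{zero}) fails. We call the interval between the midpoints on either side of $s_j$ cell $j$. We let $K$ be a large constant, chosen before $N$, and write $c_K$ for constants that depend on it.

\medskip\noindent
Case (i): $A$ has positive measure in $(-\frac1{16},\infty)$.

Take $U=\{p^2:|{\rm Im}\,p|<\frac14\}$. For $|p|\ge\frac14$, the norm $\max_\pm|\psi'\pm ip\psi|$ grows at a logarithmic rate of at most $|{\rm Im}\,p|+4|V|$. For $|p|\le\frac14$, the norm $(|\psi|^2/16+|\psi'|^2)^{1/2}$ grows at a rate of at most $\frac14+2|V|$. The bound on $|\psi\tilde\psi|$ thus increases by a factor of at most $ce^{L/2}$ per cell. By Eq.~(\ref{asym}), the integral of $|V-\tilde V|$ over cell $j\ge0$ is at most $c\theta^{j+1}e^{L/2}$. Since $c\theta e^{L/2}<1$ for large $N$, the required convergence holds on $U$.

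Fix $p_0\ge1$ with $p_0/\omega$ irrational, and put $p=p_0+iK/L$. Define
\[
R(s)=\frac{ip_0\psi_-+\psi_-'}{ip_0\psi_--\psi_-'} .
\]
Since ${\rm Im}(\bar\psi_-\psi_-')=-{\rm Im}\,E\int_{-\infty}^s|\psi_-|^2<0$, we have $|R|<1$ everywhere. Let $\bar s$ be the left end of cell $0$. We normalize both solutions so that the denominators of $R$ and $\tilde R$ equal $1$ there. Then $W(\bar s)=(\tilde R-R)/(2ip_0)$. At this energy the solutions are bounded by $c_K^{j+1}$ on cell $j$. The integral of $W'$ beyond $\bar s$ is therefore at most $c_K\theta e^{L/2}=o(1)$, and
\begin{equation}
2p_0|B(\psi_-,\tilde\psi_-)|=|R(\bar s)-\tilde R(\bar s)|+o(1).
\label{BR}
\end{equation}

On cell $-1$, put $\xi=s-s_{-1}$. The waves $e^{\pm ip\xi}$ are bounded there by $c_K$. By Eq.~(\ref{shape}), replacing $V$ with the single well thus changes the transfer matrix of the cell by $o(1)$. To the left of the well, write the solution as a multiple of $e^{-ip\xi}+R_0e^{ip\xi}$. The bound $|R|<1$ at the left end of the cell gives $|R_0|\le e^{-K}+o(1)$. To the right of the well, the ratio $R_0$ is replaced by
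\[
r+\frac{\hat t^{\,2}R_0}{1-rR_0}=r(p_0)+O(e^{-K})+o(1),
\]
where $\hat t$ is the transmission amplitude of the well. Hence
\[
R(\bar s)=e^{2ip(\bar s-s_{-1})}\,[r(p_0)+O(e^{-K})]+o(1).
\]
The same formula holds for $\tilde R$, with $\tilde s_{-1}$ in place of $s_{-1}$. Now $s_{-1}-\tilde s_{-1}=2\pi n/\omega+o(1)$, where $n=\tilde w_{-1}-w_{-1}$ and $1\le|n|\le M$. Therefore
\begin{equation}
|R(\bar s)-\tilde R(\bar s)|=e^{-K}\big[\,2|r(p_0)\sin(2\pi np_0/\omega)|+O(e^{-K})\big]+o(1).
\end{equation}
Neither $r(p_0)$ nor the sine vanishes. Taking first $K$ and then $N$ large, we see that Eq.~(\ref{BR}) contradicts Eq.~(\ref{zero}).

\medskip\noindent
Case (ii): $A$ has positive measure in the narrow band.

Take $U=\{-(q_*+\delta z)^2:|z|<2K\}$, with $K>K_0$. If $|\psi_{-1}|,|\psi_0|\le1$, then Eqs.~(\ref{tb}) and (\ref{scaled}) give $|\psi_j|\le c_K^{j+1}$ for $j\ge0$. By Eq.~(\ref{tent}), $|\psi(s_j+\xi)|\le c_K^{j+1}e^{-0.6|\xi|}$ on cell $j$. The same bounds apply to $\tilde\psi$. Using Eq.~(\ref{asym}), we get
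\begin{equation}
\int_{s_0}^\infty|V-\tilde V||\psi\tilde\psi|\,ds\le c\sum_{j\ge0}(c_K^2\theta)^{j+1}\int_{-\infty}^{\infty}e^{-0.2|\xi|}d\xi=o(\delta).
\label{tail}
\end{equation}
In particular, the required convergence holds on $U$.

Now put $z=-iK$, which gives ${\rm Im}\,E>0$. For large $K$, Eq.~(\ref{dom}) holds. Let $\psi$ and $\tilde\psi$ be the solutions that decay at $-\infty$, normalized by $\psi_0=\tilde\psi_0=1$. We must have $|\psi_{j-1}|<|\psi_j|$ for all $j$, since $\psi$ would otherwise grow to the left. Equation (\ref{tb}) at $j=-1$ then gives
\[
\psi_{-1}=\frac{\eta_{-1}}{D_{-1}-\eta_{-2}\psi_{-2}/\psi_{-1}}=\frac{\hat\eta(w_{-1})}{\dot Dz}+O(K^{-2})+o(1),
\]
and similarly for $\tilde\psi_{-1}$. Since $|s_0-\tilde s_0|\le c\theta$, we have $W(s_0)=\tilde\psi'(\tilde s_0)-\psi'(s_0)+O(\theta)$. We insert Eq.~(\ref{der}), and use Eqs.~(\ref{same}) and (\ref{tail}), to find
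\begin{equation}
B(\psi,\tilde\psi)=\delta\left[\frac{\hat\eta(w_{-1})^2-\hat\eta(\tilde w_{-1})^2}{-iK\dot D}+O(K^{-2})+o(1)\right].
\end{equation}
The numerator is nonzero by Eq.~(\ref{pair}). Taking first $K$ and then $N$ large, we again contradict Eq.~(\ref{zero}).

\medskip
In both cases the choices of $K$ and $N$ are independent of the sequences and of $A$. This proves that (b) implies (a).

Next we show that (c) implies (b). The discrete analogue of this step is due to Bruneau {\it et al.} \cite{bjlp}. Let $F_{\cal L}(E)=\psi_+'(0)/\psi_+(0)$ for the potential cut off at ${\cal L}$. For $E=p^2>0$, the spectral measure $\mu_{\cal L}$ of this half-line problem has density ${\rm Im}\,F_{\cal L}/\pi$. Matching to plane waves at $s=0$ gives
\begin{equation}
T_{\cal L}=\frac{4p\,{\rm Im}\,F_{\cal L}}{|F_{\cal L}+ip|^2}\le\frac{4\pi}{p}\,\frac{d\mu_{\cal L}}{dE}.
\end{equation}
As ${\cal L}\to\infty$, $F_{\cal L}$ converges for ${\rm Im}\,E>0$ to the corresponding function for the full half line. Hence $\mu_{\cal L}$ converges vaguely to its spectral measure $\mu$.

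If (b) fails, $\mu$ is singular. Any compact interval in $E>0$ then contains a compact set $A_0$, of Lebesgue measure as nearly full as we please, with $\mu(A_0)=0$. Since $\limsup\mu_{\cal L}(A_0)\le\mu(A_0)$, the integral of $T_{\cal L}$ over $A_0$ tends to zero. As $T_{\cal L}\le1$, it follows that $G\to0$.

Finally, suppose that (a) holds. By Eq.~(\ref{asym}), $V$ differs from the potential of a periodic chain by a function integrable on $s>0$. Inside the bands of the periodic chain all its solutions are bounded. By variation of constants, the same is true for $V$ on $s>0$. At these energies the transfer matrices are bounded in ${\cal L}$, so that $\inf_{\cal L}T_{\cal L}(E)>0$. The bands have positive measure in $E>0$, and Fatou's lemma gives $\liminf G>0$. Thus (a) implies (c), and the proof is complete.

\section{Discussion}

For given $N$, all the chains have the same force, the same torque about the direction of the force, and the same value of ${\cal H}$. Their bends are nearly identical, and the material is uniform. Yet only the eventually periodic ones conduct. Chains that follow the Fibonacci or Thue--Morse sequence are insulators. So is a periodic chain with infinitely many increasingly rare faults.

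For stationary patterns the resistance grows exponentially. Let $w$ be drawn from any shift-ergodic ensemble that is not a single periodic orbit. By the ergodic theorem, $w$ is almost surely not eventually periodic. With a random choice of origin, $V$ is a bounded ergodic potential. Kotani's theorem \cite{kot84} states that such a potential has absolutely continuous spectrum whenever its Lyapunov exponent $\Gamma(E)$ vanishes on a set of positive measure. Our result therefore gives, for almost every $E>0$ and almost every chain,
\begin{equation}
\lim_{{\cal L}\to\infty}{\cal L}^{-1}\ln T_{\cal L}(E)=-2\Gamma(E)<0 .
\end{equation}
No independence, mixing or positive entropy is required.

It was conjectured in Ref.~\cite{bd} that closely spaced coils give a lower resistance than widely spaced ones. For equally spaced bends, Eq.~(\ref{eta}) supports this idea, since the hopping amplitude falls exponentially with the spacing. In general, however, order matters more than density. Take $M=2$. In an aperiodic chain made of the symbols $0$ and $1$, every spacing is shorter than in the chain $w\equiv2$. The first is an insulator and the second a conductor.

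Some restriction on the cross-section is unavoidable. For $a=1$, the twist $k_3$ is constant, $k^2$ is an affine function of $g_3$, and
\[
g_3'^{\,2}=k^2(|{\bf g}|^2-g_3^2)-({\bf m}\cdot{\bf g}-m_3g_3)^2
\]
is a cubic in $g_3$. The potential of {\it every} equilibrium is then periodic or approaches a constant exponentially, so extended states always exist. This is the case $\lambda=0$ of Eq.~(\ref{hyp}). The Kovalevskaya rod \cite{gn}, with $a=\frac12$ and $b=1$, has $\lambda=2$. Integer conditions of this kind are familiar from proofs that the heavy top is not integrable \cite{zigl}. For each $\sigma$, the excluded values of $a$ can accumulate only at $0$. We have not determined what happens at the excluded values with $a<1$.

Our analysis concerns coherent motion of one electron in the thin tube limit. The bends must be far apart, and we have not estimated $N_0$. As in Ref.~\cite{bd}, the conformations are equilibria whose mechanical stability has not been examined. Within this model, elasticity alone supplies a uniform tube with both conducting and insulating shapes, and the sequence of spacings tells exactly which chains are which.

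\end{document}
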